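\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Rees}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title{On the conductor of a sum of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A30; Secondary 05E40, 05B35}
\keywords{Rees algebra, symmetric algebra, conductor, polymatroidal ideal}

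\begin{abstract}
The conductor $C(I)$ of an ideal $I$ is the annihilator of the kernel of the map from its symmetric algebra to its Rees algebra. Gasanova, Herzog, Jonsson Kling and Moradi showed that $(C(I),f^k)\subseteq C((I,f))$ for some $k$ if $f$ is regular modulo all powers of $I$. We determine the kernel for $(I,f)$ and the best uniform exponent $k$, and we replace $(f)$ by any ideal $J$ normally transversal to $I$. For ideals in disjoint sets of variables this gives an exact formula for $C(I+J)$. We also show that the symmetric algebra of a polymatroidal ideal is reduced, and we compute its conductor. The four questions of the above authors are answered in the negative.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a Noetherian ring and $I\subseteq R$ an ideal. The symmetric algebra $S(I)$ maps onto the Rees algebra $\Rees(I)=R[It]$, and the kernel $A(I)$ of this map records the equations of $\Rees(I)$ which do not follow from the syzygies of $I$. One says that $I$ is of \emph{linear type} if $A(I)=0$. The \emph{relation type} $\rt(I)$ is the least integer $r\geq 1$ such that $A(I)$ is generated in degrees at most $r$. Gasanova, Herzog, Jonsson Kling and Moradi \cite{GHJM} introduced the \emph{conductor}
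\[
C(I)=\Ann_R A(I).
\]
Over a domain, any non-zero element of $C(I)$ recovers all equations of $\Rees(I)$ from the linear ones by a single colon operation.

Suppose that $f\in R$ satisfies $I^j:f=I^j$ for all $j$. Valla \cite{Valla} proved that $(I,f)$ is of linear type if $I$ is. This was generalized in \cite[Theorem~2.3]{GHJM} to the inclusion
\begin{equation}\label{old}
(C(I),f^k)\subseteq C((I,f))\quad\text{for some } k>0.
\end{equation}
When $I$ and $f$ are monomial, \cite[Theorem~2.1]{GHJM} adds the upper bound $C((I,f))\subseteq (C(I),f)$. These bounds leave the conductor undetermined even when $f$ is a new variable. We show that the missing information is contained in a finite chain of ideals attached to $I$, and that the same chain governs the addition of a whole ideal.

Section~1 introduces this chain
\[
C(I)=C_0(I)\subseteq C_1(I)\subseteq\cdots\subseteq C_{\nu(I)}(I)=R
\]
of \emph{higher conductors}. Its length $\nu(I)$ is at most $\rt(I)-1$.

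Section~2 contains the main result, Theorem~\ref{main}. It applies to ideals $I,J$ which are normally transversal, a condition studied by Planas-Vilanova \cite{PV} and satisfied by the pair $I,(f)$ above. We prove that
\begin{equation}\label{new}
\Bigl(\sum_{i\geq 0}C_i(I)J^i\Bigr)\cap\Bigl(\sum_{i\geq 0}C_i(J)I^i\Bigr)\subseteq C(I+J),
\end{equation}
that both sides have the same radical, and that they are equal under a further Tor condition. This condition holds for arbitrary ideals in disjoint sets of variables (Corollary~\ref{disjoint}). Under exactly the hypothesis of \eqref{old}, Theorem~\ref{element} describes the module $A((I,f))$ completely and gives
\[
C(I)+C_1(I)f+C_2(I)f^2+\cdots+(f^{\nu(I)})\subseteq C((I,f)),
\]
with equality when $f$ avoids finitely many primes depending only on $I$. Thus $f^{\rt(I)-1}$ always lies in $C((I,f))$. This exponent is sharp for every relation type, already for squarefree monomial ideals (Proposition~\ref{grid}).

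Section~3 is about monomial ideals. The conductors of bounded Veronese ideals were found in \cite[Theorem~3.4]{GHJM}. Theorem~\ref{poly} extends this to all polymatroidal ideals and shows that their symmetric algebras are reduced. Its combinatorial input is a theorem on matroids due to Hanaka, Iwamasa, Kobayashi, Okada and Saito \cite{HIKOS}. In a related direction, Kumar \cite{Kumar} has recently described, for monomial ideals, the annihilators of the modules $A(I)_k/S_1(I)A(I)_{k-1}$.

In Section~4 we answer the four questions of \cite[Section~4]{GHJM} by counterexamples. Throughout, the numbering of \cite{GHJM} is that of its arXiv version, and $K$ is a field.

\section{The higher conductors of an ideal}

For $a\in I$ we write $[a]$ for the corresponding element of $S_1(I)$. Then $a[b]=[ab]=b[a]$ for $a,b\in I$. Hence for $k\geq1$ there is an $R$-linear map
\[
\partial\colon S_k(I)\to S_{k-1}(I),\qquad [a_1]\cdots[a_k]\mapsto a_1[a_2]\cdots[a_k],
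\]
the downgrading map of \cite{HSV}. It becomes multiplication by a variable in the extended symmetric algebra
\[
E(I)=S(I)[u]/(u[a]-a: a\in I),\qquad \deg u=-1,
\]
which was used by Heinzer, Kim and Ulrich \cite[Discussion~2.2]{HKU}. We recall its structure.

\begin{Lemma}\label{extended}
We have $E(I)_k=S_k(I)$ and $E(I)_{-k}=Ru^k\cong R$ for $k\geq0$. Moreover, $A(I)$ is an ideal of $E(I)$, it vanishes in degrees $\leq 1$, and $u$ is a non-zerodivisor on $E(I)/A(I)$.
\end{Lemma}

\begin{proof}
Let $k\in\mathbb Z$ and $k_+=\max\{k,0\}$. Then $E(I)_k$ is the quotient of $\bigoplus_{j\geq k_+}S_j(I)u^{j-k}$ by the span of the elements $su^{j-k}-\partial(s)u^{j-k-1}$ with $s\in S_j(I)$ and $j>k_+$. So $su^{j-k}\mapsto\partial^{j-k_+}(s)$ defines an isomorphism $E(I)_k\to S_{k_+}(I)$. The homomorphism $E(I)\to R[t,t^{-1}]$ with $[a]\mapsto at$ and $u\mapsto t^{-1}$ is therefore injective in degrees $\leq1$, and its kernel is $A(I)$. All assertions follow.
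\end{proof}

We define the \emph{higher conductors} of $I$ and the number $\nu(I)$ by
\[
C_i(I)=\Ann_R\bigl(u^iA(I)\bigr)\quad(i\geq0),\qquad \nu(I)=\inf\{i\geq 0: u^iA(I)=0\}.
\]
The ideals $C_i(I)$ increase with $i$, and $C_i(I)=R$ if and only if $i\geq\nu(I)$.

Fix homogeneous generators $h_1,\dots,h_s$ of the ideal $A(I)\subset S(I)$, of degrees $k_1,\dots,k_s\leq\rt(I)$, and put
\[
v_i=(u^ih_1,\dots,u^ih_s)\in N_i=\bigoplus_{l=1}^sE(I)_{k_l-i}.
\]
Then $C_i(I)=\Ann_R(v_i)$. The equality in \eqref{new} will be controlled by the module
\[
W(I)=\bigoplus_{0\leq i<\nu(I)}\bigl(R/C_i(I)\oplus N_i/Rv_i\bigr).
\]
It depends on the generators $h_l$, and any choice may be used below.

\begin{Proposition}\label{basic}
Let $I$ be an ideal of a Noetherian ring $R$.
\begin{enumerate}
\item[(a)] $\nu(I)\leq\rt(I)-1$. In particular, $W(I)$ is a finitely generated $R$-module.
\item[(b)] $I^{\nu(I)}\subseteq C(I)$.
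\item[(c)] If $R'$ is a flat Noetherian $R$-algebra, then $C_i(IR')=C_i(I)R'$ for all $i$, and one may take $W(IR')=W(I)\otimes_RR'$.
\item[(d)] If $S(I)$ is reduced, then $\nu(I)\leq1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The element $u^{\rt(I)-1}h_l$ of $A(I)$ has degree at most $1$, so it is zero.

(b) This follows from $a=u[a]$ for $a\in I$.

(c) By flatness $I^kR'=I^k\otimes R'$ for all $k$. Hence $E(IR')=E(I)\otimes R'$ and $A(IR')=A(I)\otimes R'$. The kernel and cokernel of the map $R\to N_i$, $1\mapsto v_i$, commute with flat base change.

(d) If $h\in A(I)_k$ with $k\geq2$, then $uh\in S(I)$ and $(uh)^k=(u^kh)h^{k-1}=0$. Thus $uh=0$.
\end{proof}

\section{A theorem of Valla for sums of ideals}

We call two ideals $I,J\subseteq R$ \emph{normally transversal} if
\[
\Tor_1^R(R/I^p,R/J^q)=\Tor_2^R(R/I^p,R/J^q)=0\quad\text{for all }p,q\geq1.
\]
Equivalently,
\begin{equation}\label{nt}
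I^p\cap J^q=I^pJ^q\quad\text{and}\quad\Tor_1^R(I^p,R/J^q)=0\quad\text{for all }p,q\geq0.
\end{equation}
By \cite[Theorem~1]{PV}, this is the condition for the associated graded ring of $I+J$ to be the tensor product of those of $I$ and $J$. Our first lemma is a counterpart of that result for Rees algebras. Its proof adapts the induction used for $J=(f)$ in \cite[Theorem~2.3]{GHJM}.

We write $\iota$ for both natural maps $E(I)\to E(I+J)$ and $E(J)\to E(I+J)$. They are homomorphisms of graded $R[u]$-algebras, and they send $A(I)$ and $A(J)$ into $A(I+J)$.

\begin{Lemma}\label{generation}
If $I$ and $J$ are normally transversal, then $A(I+J)$ is generated by $\iota(A(I))$ and $\iota(A(J))$ as an ideal of $S(I+J)$.
\end{Lemma}

\begin{proof}
Let $Q$ be the quotient of $S(I+J)$ by the ideal which these two sets generate. The maps from $S(I)$ and $S(J)$ to $Q$ factor through $\Rees(I)$ and $\Rees(J)$. By \eqref{nt} we have $I^p\otimes_RJ^q\cong I^pJ^q$. So multiplication in $Q$ gives $R$-linear maps
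\[
\mu_{p,q}\colon I^pJ^q\to Q_{p+q},\qquad a_1\cdots a_pb_1\cdots b_q\mapsto[a_1]\cdots[a_p][b_1]\cdots[b_q],
\]
whose images span $Q$. For $q\geq1$ the maps $\mu_{p,q}$ and $\mu_{p+1,q-1}$ agree on $I^{p+1}J^q$, because $a[b]=b[a]$.

Let $h\in Q_k$ map to zero in $\Rees(I+J)$. Write $h=\sum_{q=0}^e\mu_{k-q,q}(c_q)$ with $c_q\in I^{k-q}J^q$ and $0\leq e\leq k$, where $e$ is as small as possible. Then $\sum_qc_q=0$. If $e\geq1$, it follows that
\[
c_e\in I^{k-e+1}\cap J^e=I^{k-e+1}J^e.
\]
Hence $\mu_{k-e,e}(c_e)=\mu_{k-e+1,e-1}(c_e)$, against the minimality of $e$. So $e=0$, and then $c_0=0$ and $h=0$.
\end{proof}

Upper bounds for the conductor require control of the kernel of $\iota$.

\begin{Lemma}\label{kernel}
Suppose that $I\cap J=IJ$. If $g\in S(I)$ and $\iota(g)=0$, then $u^jg\in J^{j+1}E(I)$ for all $j\geq0$.
\end{Lemma}

\begin{proof}
Consider the subring $R[u,Ju^{-1}]$ of $R[u,u^{-1}]$, and set
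\[
\Lambda=E(I)\otimes_{R[u]}R[u,Ju^{-1}].
\]
For $a\in I$ and $b\in J$ we have in $\Lambda$
\[
[ab]\otimes1=[a]\otimes b=u[a]\otimes bu^{-1}=1\otimes abu^{-1}.
\]
So the $R$-linear maps $I\to\Lambda$, $a\mapsto[a]\otimes1$, and $J\to\Lambda$, $b\mapsto1\otimes bu^{-1}$, agree on $I\cap J=IJ$. They define an $R$-algebra homomorphism $S(I+J)\to\Lambda$ which sends $\iota(g)$ to $g\otimes1$. Therefore $g\otimes1=0$.

Multiplying by $u^j$ and reducing coefficients modulo $J^{j+1}$ gives an $R[u]$-linear map
\[
\pi\colon R[u,Ju^{-1}]\to(R/J^{j+1})[u].
\]
No negative power of $u$ survives, since the coefficient of $u^{-q}$ in an element of $R[u,Ju^{-1}]$ lies in $J^q$. The map $1\otimes\pi\colon\Lambda\to E(I)/J^{j+1}E(I)$ sends $g\otimes1$ to the class of $u^jg$, so this class is zero.
\end{proof}

For $m\geq0$ we set
\[
D_m(I,J)=\sum_{i\geq0}C_{m+i}(I)J^i.
\]

\begin{Theorem}\label{main}
Let $I$ and $J$ be normally transversal ideals of a Noetherian ring $R$, and let $m\geq0$.
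\begin{enumerate}
\item[(a)] $D_m(I,J)\cap D_m(J,I)\subseteq C_m(I+J)$.
\item[(b)] If $\Tor_1^R(W(I),R/J^q)=0$ for all $q\geq1$, then $C_m(I+J)\subseteq D_m(I,J)$. If also $\Tor_1^R(W(J),R/I^q)=0$ for all $q\geq1$, then equality holds in \textup{(a)}.
\item[(c)] $C(I+J)\subseteq\Ann_R\bigl(A(I)/JA(I)\bigr)\cap\Ann_R\bigl(A(J)/IA(J)\bigr)$, with equality if $\nu(I)\leq1$ and $\nu(J)\leq1$.
\item[(d)] $\sqrt{C(I+J)}=\sqrt{C(I)+J}\cap\sqrt{I+C(J)}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $h\in A(I)$, $c\in C_{m+i}(I)$ and $b_1,\dots,b_i\in J$. In $E(I+J)$ we have
\[
cb_1\cdots b_i\,u^m\iota(h)=[b_1]\cdots[b_i]\,\iota(cu^{m+i}h)=0.
\]
So $D_m(I,J)$ annihilates $u^m\iota(A(I))$. In the same way $D_m(J,I)$ annihilates $u^m\iota(A(J))$, and Lemma~\ref{generation} gives the inclusion.

(b) Write $C_i=C_i(I)$, and let $r\in C_m(I+J)$. We first show that
\begin{equation}\label{step}
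r\in C_{m+j}+J^{j+1}\quad\text{for all }j\geq0.
\end{equation}
We may assume that $m+j<\nu(I)$. For each generator $h_l$ of $A(I)$ we have $ru^mh_l\in A(I)\subset S(I)$ and $\iota(ru^mh_l)=0$. Lemma~\ref{kernel} gives $rv_{m+j}\in J^{j+1}N_{m+j}$. By hypothesis, the sequence
\[
0\to R/C_{m+j}\xrightarrow{\ v_{m+j}\ }N_{m+j}\to N_{m+j}/Rv_{m+j}\to0
\]
remains exact after tensoring with $R/J^{j+1}$. This proves \eqref{step}.

Next we show by induction on $j$ that
\[
r\in\sum_{i<j}C_{m+i}J^i+J^j.
\]
This is trivial for $j=0$. Suppose that $r=r'+r''$ with $r'\in\sum_{i<j}C_{m+i}J^i$ and $r''\in J^j$. Since $r'\in C_{m+j}$, we get from \eqref{step} that
\[
r''\in J^j\cap(C_{m+j}+J^{j+1})=(J^j\cap C_{m+j})+J^{j+1}=C_{m+j}J^j+J^{j+1}.
\]
The last equality holds because $\Tor_1^R(R/C_{m+j},R/J^j)=0$. This completes the induction. For $j\geq\nu(I)$ we have $J^j\subseteq D_m(I,J)$, and hence $r\in D_m(I,J)$. The second assertion follows by symmetry.

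(c) Let $r\in C(I+J)$. Lemma~\ref{kernel} with $j=0$ gives $rA(I)_k\subseteq A(I)_k\cap JS_k(I)$ for all $k$. By \eqref{nt}, the sequence $0\to A(I)_k\to S_k(I)\to I^k\to0$ remains exact modulo $J$, so this intersection equals $JA(I)_k$. By symmetry we obtain the inclusion.

If $\nu(I)\leq1$, then $b\,\iota(h)=[b]\,\iota(uh)=0$ for $b\in J$ and $h\in A(I)$. So an element which annihilates $A(I)/JA(I)$ also annihilates $\iota(A(I))$. The equality now follows from symmetry and Lemma~\ref{generation}.

(d) Since $C(I)+J^{\nu(I)}\subseteq D_0(I,J)$, part (a) gives one inclusion. For the other, let $N=\bigoplus_{k\leq\rt(I)}A(I)_k$. This is a finitely generated $R$-module with annihilator $C(I)$, so the support of $N/JN$ is $V(C(I)+J)$. By (c), $C(I+J)$ annihilates $N/JN$. Hence $C(I+J)\subseteq\sqrt{C(I)+J}$, and we conclude by symmetry.
\end{proof}

We now return to the setting of \eqref{old}.

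\begin{Theorem}\label{element}
Let $I$ be an ideal of a Noetherian ring $R$, and suppose that $f\in R$ satisfies $I^j:f=I^j$ for all $j\geq0$. Then $I$ and $(f)$ are normally transversal, and the following hold.
\begin{enumerate}
\item[(a)] $A((I,f))\cong A(I)[y]/(uy-f)A(I)[y]$ as $R$-modules, where $y$ is a variable.
\item[(b)] $\sum_{i\geq0}C_i(I)f^i\subseteq C((I,f))\subseteq\sqrt{(C(I),f)}$. In particular, $f^{\nu(I)}$ and $f^{\rt(I)-1}$ belong to $C((I,f))$.
\item[(c)] If $f$ lies in none of the finitely many primes in $\Ass W(I)$, then
\[
C((I,f))=\sum_{i\geq0}C_i(I)f^i.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
The vanishing of the Tor modules can be checked at the primes $P\supseteq I$. Since $0:f\subseteq\bigcap_jI^j$, Krull's intersection theorem shows that $f$ is a non-zerodivisor on $R_P$. It is also a non-zerodivisor on $R_P/I^pR_P$. Hence $\Tor_i^R(R/I^p,R/(f^q))_P=0$ for all $i\geq1$.

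(a) We claim that the map $E(I)[y]/(uy-f)\to E((I,f))$ which extends $\iota$ and sends $y$ to $[f]$ is an isomorphism. Its inverse is the $R[u]$-algebra homomorphism with $[a+rf]\mapsto[a]+ry$ for $a\in I$ and $r\in R$. This is well defined: if $a+rf=0$, then $r\in I:f=I$ and $[a]=-f[r]=-uy[r]=-ry$; moreover, $u([a]+ry)=a+rf$ for all $a$ and $r$.

By Lemma~\ref{generation}, $A((I,f))$ is the image of $A(I)[y]$. By Lemma~\ref{extended}, the leading coefficient of $uy-f$ is a non-zerodivisor on $E(I)/A(I)$, so $uy-f$ is a non-zerodivisor on $(E(I)/A(I))[y]$. Therefore
\[
A(I)[y]\cap(uy-f)E(I)[y]=(uy-f)A(I)[y],
\]
which proves (a).

(b) For $c\in C_i(I)$, the element $cf^i$ acts on the module in (a) as $cu^iy^i$, hence as zero. The upper bound follows from Theorem~\ref{main}(d), and the last assertion from Proposition~\ref{basic}(a).

(c) Put $W=W(I)$. Multiplication by $f^q$ on $W$ is injective, and it factors as a surjection $W\to(f^q)\otimes W$ followed by the natural map $(f^q)\otimes W\to W$. So the latter is injective, that is, $\Tor_1^R(W,R/(f^q))=0$. Now apply Theorem~\ref{main}(b).
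\end{proof}

Example~\ref{squares} below shows that the equality in (c) can fail without the hypothesis on $f$. For ideals in disjoint sets of variables no hypothesis is needed.

\begin{Corollary}\label{disjoint}
Let $R_1$ and $R_2$ be finitely generated $K$-algebras, and let $I\subset R_1$ and $J\subset R_2$ be ideals. Then, after extending all ideals to $R=R_1\otimes_KR_2$,
\[
C_m(I+J)=\Bigl(\sum_{i\geq0}C_{m+i}(I)J^i\Bigr)\cap\Bigl(\sum_{i\geq0}C_{m+i}(J)I^i\Bigr)\quad\text{for all }m\geq0.
\]
If $f\in R_2$ is neither a zerodivisor nor a unit, then $C((I,f))=\sum_{i\geq0}C_i(I)f^i$, and $f^k\in C((I,f))$ if and only if $k\geq\nu(I)$.
\end{Corollary}

\begin{proof}
Let $M_1$ be an $R_1$-module and $M_2$ an $R_2$-module. A free resolution of $M_1$ stays acyclic after applying $-\otimes_KM_2$, so $\Tor_i^R(M_1\otimes_KR_2,R_1\otimes_KM_2)=0$ for $i\geq1$. By Proposition~\ref{basic}(c), all hypotheses of Theorem~\ref{main}(b) hold, and the first formula follows.

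The ideal $(f)$ is a free module, so $C((f))=R$, and we get the second formula. If $k<\nu(I)$, it shows that $C((I,f))\subseteq(C_k(I),f^{k+1})$. But $1\otimes f^k$ is non-zero in $R_1/C_k(I)\otimes_KR_2/(f^{k+1})$. Hence $f^k\notin C((I,f))$.
\end{proof}

A monomial is a non-zerodivisor modulo a monomial ideal $I$ exactly when it shares no variable with the minimal generators of $I$. So Corollary~\ref{disjoint} replaces the two inclusions of \cite[Theorem~2.1]{GHJM} by an equality, and it does not require $I$ or $f$ to be monomial.

\section{Conductors of two families of monomial ideals}

Let $R=K[x_1,\dots,x_n]$, and let $I\neq 0$ be minimally generated by the monomials $x^b$ with $b\in B\subset\NN^n$. We grade $T=R[y_b:b\in B]$ by $\deg x_i=(e_i,0)$ and $\deg y_b=(b,1)$. Then $S(I)=T/L$, where $L$ is generated by the differences of two monomials of the same degree $(w,1)$. The ideal $A(I)$ is spanned over $K$ by the classes of the differences of two monomials of the same degree $(w,k)$.

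\subsection{Polymatroidal ideals}

The ideal $I$ is \emph{polymatroidal} if it is generated in one degree and, for all $b,b'\in B$ and all $i$ with $b_i>b'_i$, there is a $j$ with $b_j<b'_j$ and $b-e_i+e_j\in B$. For $F\subseteq[n]$ and $w\in\NN^n$ we write
\[
P_F=(x_i:i\in F),\qquad w(F)=\sum_{i\in F}w_i,\qquad d_F=\min_{b\in B}b(F).
\]
The vector $w|_F$ is obtained from $w$ by setting the entries outside $F$ to zero. The ideal $I(F)$ is obtained from $I$ by substituting $x_i=1$ for all $i\notin F$. We use the following known properties of a polymatroidal ideal.

\begin{enumerate}
\item[(P1)] $d_F+d_G\leq d_{F\cup G}+d_{F\cap G}$ for all $F,G$. This is the submodularity of the rank function, see \cite{HH}.
\item[(P2)] $x^w\in I^k$ if and only if $w(F)\geq kd_F$ for all $F$. Indeed, $I^k$ is polymatroidal \cite{CH}, and a polymatroidal ideal is an intersection of powers of monomial primes \cite{HV}.
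\item[(P3)] $I(F)$ is polymatroidal \cite{HRV}. Hence the exponents of its minimal generators form the set $B_F=\{b|_F:b\in B,\ b(F)=d_F\}$.
\item[(P4)] In the exchange property one can choose $j$ such that also $b'+e_i-e_j\in B$ \cite[Theorem~4.1]{HH}.
\end{enumerate}

A \emph{$k$-packing} of a matroid is a sequence $(Y_1,\dots,Y_k)$ of pairwise disjoint bases. If one exists, the elements covered by every $k$-packing are the coloops of the union of $k$ copies of the matroid. So the following is a special case of the cited theorem.

\begin{Lemma}[{\cite[Theorem~3]{HIKOS}}]\label{packing}
Let $Z$ be the set of elements of a finite matroid which are covered by every $k$-packing. If two $k$-packings $(Y_l)$ and $(Y'_l)$ satisfy $Y_l\cap Z=Y'_l\cap Z$ for all $l$, then they are joined by a chain of $k$-packings in which each step changes only one of the $k$ bases.
\end{Lemma}

Let $\mathcal F(I)$ be the set of those $F\subseteq[n]$ for which $I(F)$ has two minimal generators $v,v'$ with $\deg\gcd(v,v')\leq\deg v-2$.

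\begin{Theorem}\label{poly}
Let $I$ be a polymatroidal ideal. Then $S(I)$ is reduced, $\nu(I)\leq1$, and
\[
C(I)=\bigcap_{F\in\mathcal F(I)}P_F,
\]
where the empty intersection is $R$.
\end{Theorem}

\begin{proof}
For $F\subseteq[n]$ with complement $F^c$, consider the polynomial ring
\[
T_F=K[x_i:i\in F^c][z_c:c\in B_F],\qquad\deg z_c=(c,1).
\]
Define a graded $K$-algebra homomorphism $\phi_F\colon T\to T_F$ by
\[
\phi_F(x_i)=\begin{cases}x_i&\text{if }i\notin F,\\0&\text{if }i\in F,\end{cases}\qquad
\phi_F(y_b)=\begin{cases}x^{b|_{F^c}}z_{b|_F}&\text{if }b(F)=d_F,\\0&\text{otherwise.}\end{cases}
\]
If $M=x^ay_{b^1}\cdots y_{b^k}$ has degree $(w,k)$, then $w(F)=a(F)+\sum_lb^l(F)\geq kd_F$, and
\begin{equation}\label{phi}
\phi_F(M)=\begin{cases}x^{w|_{F^c}}z_{b^1|_F}\cdots z_{b^k|_F}&\text{if }w(F)=kd_F,\\0&\text{otherwise.}\end{cases}
\end{equation}
In the first case $w|_F=\sum_lb^l|_F$. So for $k=1$ the image depends only on $w$, and $\phi_F$ factors through $S(I)$.

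We claim that for each degree $(w,k)$ some $\phi_F$ is injective on $S(I)_{(w,k)}$. For $k=0$ take $F=\emptyset$. So let $k\geq1$. We may assume that $x^w\in I^k$, since otherwise the component is zero. Call a set $G$ \emph{tight} if $w(G)=kd_G$. The function $G\mapsto w(G)-kd_G$ is non-negative, and it is submodular by (P1). Hence a union of tight sets is tight, and there is a largest tight set $F$. If $i\notin F$, then $w(G)\geq kd_G+1$ for all $G$ containing $i$. By (P2),
\begin{equation}\label{slack}
w_i\geq1\quad\text{and}\quad x^{w-e_i}\in I^k\qquad\text{for all }i\notin F.
\end{equation}

Let $X$ be a disjoint union of sets $X_1,\dots,X_n$ with $|X_i|=w_i$. For $Y\subseteq X$ put $\chi(Y)=(|Y\cap X_i|)_i$. The sets $Y$ with $\chi(Y)\in B$ are the bases of a matroid on $X$. Indeed, let $Y,Y'$ be two such sets and $p\in(Y\setminus Y')\cap X_i$. If $\chi(Y)_i\leq\chi(Y')_i$, we can exchange $p$ for an element of $(Y'\setminus Y)\cap X_i$. Otherwise we can exchange it for an element of $(Y'\setminus Y)\cap X_j$, where $j$ is given by the exchange property of $B$.

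A $k$-packing $(Y_l)$ of this matroid determines the monomial
\[
x^{w-\sum_l\chi(Y_l)}y_{\chi(Y_1)}\cdots y_{\chi(Y_k)},
\]
and all monomials of degree $(w,k)$ arise in this way. Changing one basis in the packing does not change the class of the monomial modulo $L$. Since $F$ is tight, every $k$-packing covers $X_i$ for $i\in F$. By \eqref{slack}, each element of $X_i$ with $i\notin F$ is missed by some $k$-packing. Thus the set $Z$ of Lemma~\ref{packing} is $\bigcup_{i\in F}X_i$.

Now let $M,M'$ be monomials of degree $(w,k)$ with $\phi_F(M)=\phi_F(M')$. By \eqref{phi} we can order their $y$-factors so that corresponding indices have the same restriction to $F$. We can then represent $M$ and $M'$ by packings with $Y_l\cap Z=Y'_l\cap Z$ for all $l$. Lemma~\ref{packing} gives $M-M'\in L$. Since $\phi_F$ sends every monomial of degree $(w,k)$ to a non-zero monomial, the claim follows.

By the claim, $S(I)$ embeds into the product of the domains $T_F$. So $S(I)$ is reduced, and $\nu(I)\leq1$ by Proposition~\ref{basic}(d). Moreover, $r\in C(I)$ if and only if $\phi_F(r)\phi_F(A(I))=0$ for all $F$. Hence $C(I)$ is the intersection of the primes $P_F$ with $\phi_F(A(I))\neq0$. It remains to identify these sets $F$.

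Let $F\in\mathcal F(I)$, and choose $c,c'\in B_F$ with $\sum_i|c_i-c'_i|\geq4$. By (P3) and (P4) there are $i\neq j$ such that $\tilde c=c-e_i+e_j$ and $\tilde c'=c'+e_i-e_j$ lie in $B_F$. Note that $\tilde c\notin\{c,c'\}$. Lift these four vectors to $b,b',\tilde b,\tilde b'\in B$. There are monomials $v,\tilde v$ in the variables outside $F$ such that $vy_by_{b'}$ and $\tilde vy_{\tilde b}y_{\tilde b'}$ have the same degree. Their difference lies in $A(I)$ and is not killed by $\phi_F$.

If $F\notin\mathcal F(I)$, then any two distinct points of $B_F$ have Euclidean distance $\sqrt2$. They are the vertices of a regular simplex, hence affinely independent. So a sum of $k$ elements of $B_F$ determines its summands up to order. By \eqref{phi}, $\phi_F(M)$ depends only on the degree of $M$, and therefore $\phi_F(A(I))=0$.
\end{proof}

\begin{Remarks}\label{transversal}
(a) Let $I$ be generated by the monomials of degree $d$ with all exponents at most $c$, where $1\leq c\leq d\leq(n-1)c$ and $d\leq nc-2$. Then $\mathcal F(I)$ consists of the sets $F$ with $d-c(n-|F|)\geq2$, and Theorem~\ref{poly} gives the formula of \cite[Theorem~3.4]{GHJM}.

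(b) Let $I=P_{G_1}\cdots P_{G_s}$ with $|G_l|\geq2$ for all $l$. Then $I(F)$ is the product of the factors with $G_l\subseteq F$, and $F\in\mathcal F(I)$ exactly when there are at least two of them. Hence
\[
C(I)=\bigcap_{l<l'}(P_{G_l}+P_{G_{l'}}).
\]
\end{Remarks}

\subsection{Ideals of rows and columns}

The next family shows that $\nu(I)$ can be as large as Proposition~\ref{basic}(a) permits. By Corollary~\ref{disjoint}, the exponent $\rt(I)-1$ in Theorem~\ref{element}(b) cannot be lowered for these ideals when $f$ is a new variable. Their generator graphs are complete bipartite, and the Rees equations of such ideals are also studied in \cite{Kumar}. We give a direct argument.

\begin{Proposition}\label{grid}
Let $n\geq2$ and $R=K[x_{ij}:1\leq i,j\leq n]$. Put $r_i=\prod_jx_{ij}$ and $c_j=\prod_ix_{ij}$, and let $I=(r_1,\dots,r_n,c_1,\dots,c_n)$. Then
\[
r_1^{n-2}\notin C(I),\qquad\nu(I)=n-1,\qquad\rt(I)=n.
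\]
\end{Proposition}

\begin{proof}
Given $w=(w_{ij})$, call $(a,b)\in\NN^n\times\NN^n$ \emph{admissible} if $a_i+b_j\leq w_{ij}$ for all $i,j$. The monomials of $T$ of degree $(w,k)$ correspond to the admissible pairs of size $|a|+|b|=k$. Here $a_i$ and $b_j$ are the exponents of the variables attached to $r_i$ and $c_j$.

The element $h=[r_1]\cdots[r_n]-[c_1]\cdots[c_n]$ lies in $A(I)$. The degree of $r_1^{n-2}h$ is $(w,n)$, with $w_{1j}=n-1$ and $w_{ij}=1$ for $i\geq2$. An admissible pair of size $n$ with $b\neq0$ has $a_1\leq n-2$ and $a_i=0$ for $i\geq2$, so $|b|\geq2$. Now $L_{(w,n)}$ is spanned by differences of monomials whose values of $|b|$ differ by at most one. Hence the sum of the coefficients of the monomials with $b=0$ vanishes on $L_{(w,n)}$. This sum equals $1$ for $r_1^{n-2}h$. Thus $r_1^{n-2}\notin C(I)$, and $\nu(I)\geq n-1$ by Proposition~\ref{basic}(b).

By Proposition~\ref{basic}(a) it remains to prove that $\rt(I)\leq n$. Let $w$ be arbitrary, and let $(a,b)$ and $(a',b')$ be admissible of size $k>n$. If their supports meet, then the difference of the two monomials lies in $S_1(I)A(I)_{k-1}$. So assume that the supports are disjoint. It suffices to find an admissible pair of size $k$ whose support meets both.

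Let $U=\supp a'$ and $V=\supp b$. After interchanging the two pairs if necessary, $U$ and $V$ are not both empty. Interchanging the pairs and at the same time rows with columns interchanges $U$ and $V$. So we may assume that $|U|\geq|V|$, and then $U\neq\emptyset$. Consider
\[
(a'',b'')=\Bigl(a+\sum_{i\in U}e_i,\ b-\sum_{j\in V}e_j\Bigr).
\]
The sum $a''_i+b''_j$ exceeds $a_i+b_j$ only if $i\in U$ and $j\notin V$, and then it equals $1\leq a'_i\leq w_{ij}$. So $(a'',b'')$ is admissible of size at least $k$. Its support meets that of $(a',b')$ since $U\neq\emptyset$, and that of $(a,b)$ since $k>|V|$. As $k\geq2$, we can lower its entries to reach size $k$ while keeping both properties.
\end{proof}

\section{Answers and open problems}

We take the questions of \cite{GHJM} in reverse order. Question~4.4 asks whether $C((I,f))\subseteq(C(I),f)$ whenever $I^j:f=I^j$ for all $j$. By Theorem~\ref{element} this holds if $(C(I),f)$ is radical, and also if $f$ avoids the primes in $\Ass W(I)$. In general it fails.

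\begin{Example}\label{squares}
In $K[x_1,\dots,x_4,z_1,\dots,z_4]$ let
\[
I_1=(x_1,x_2)(x_3,x_4),\quad I_2=(z_1,z_2)(z_3,z_4),\quad I=I_1+I_2,\quad f=x_1+x_3+z_1.
\]
Since $I$ is the edge ideal of a bipartite graph, its powers have no embedded primes \cite[Theorem~5.9]{SVV}. The minimal primes of $I$ are generated by variables, and none contains both $x_1$ and $x_3$. Hence $I^j:f=I^j$ for all $j$.

By Theorem~\ref{poly} and Remarks~\ref{transversal}(b), we have $C(I_1)=(x_1,\dots,x_4)$, $C(I_2)=(z_1,\dots,z_4)$ and $\nu(I_1)=\nu(I_2)=1$. Corollary~\ref{disjoint} gives $C(I)=(C(I_1)+I_2)\cap(I_1+C(I_2))$. This graded ideal contains no non-zero linear form, so $z_1\notin(C(I),f)$.

By Lemma~\ref{generation}, applied twice, $A((I,f))$ is generated by the images of $A(I_1)$ and $A(I_2)$. The second is annihilated by $z_1$. The first is annihilated by $x_1+x_3$ and by $f=u[f]$, hence also by $z_1$. Therefore $z_1\in C((I,f))$.
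\end{Example}

A monomial ideal generated in one degree is of \emph{fiber type} if $A(I)$ is generated by classes of polynomials in the variables $y_b$ alone. Question~4.3 asks whether $I\subseteq C(I)$ for ideals of fiber type. Question~4.2 asks whether a squarefree monomial ideal of fiber type has a squarefree conductor.

\begin{Proposition}\label{fiber}
For every $e\geq1$ there is a squarefree monomial ideal $I^\sharp$ of fiber type such that $(I^\sharp)^e\not\subseteq C(I^\sharp)$. The conductor of such an ideal is not squarefree.
\end{Proposition}

\begin{proof}
By Proposition~\ref{grid} with $n=e+2$, there is a squarefree monomial ideal $I\subset R=K[x_1,\dots,x_N]$ with $I^e\not\subseteq C(I)$. Write $x_G=\prod_{i\in G}x_i$, and similarly for $z_G$. Following the construction of ideals from semilattices in \cite{HHZ}, we set
\[
I^\sharp=(x_Gz_{[N]\setminus G}:x_G\in I)\subset R[z_1,\dots,z_N].
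\]
Let $y_G$ be the variable attached to $x_Gz_{[N]\setminus G}$. For $i\notin G$ we have the linear relation $x_iy_G=z_iy_{G\cup\{i\}}$. Using these relations, every monomial can be rewritten as $x^az^{a'}y_{G_1}\cdots y_{G_k}$, where $a_i>0$ implies that $i\in G_l$ for all $l$. Let $w_i$ and $w'_i$ be the entries of its multidegree corresponding to $x_i$ and $z_i$. Then
\[
a_i=\max\{0,w_i-k\}\quad\text{and}\quad a_i+a'_i=w_i+w'_i-k.
\]
So $x^az^{a'}$ depends only on the degree. Modulo $L$, a difference of two monomials of the same degree is therefore a multiple of a relation among the $y_G$ alone. Thus $I^\sharp$ is of fiber type.

The ideals $I$ and $I^\sharp$ have the same extension to $R[z_1^{\pm1},\dots,z_N^{\pm1}]$, which is faithfully flat over $R$. By Proposition~\ref{basic}(c), the inclusion $(I^\sharp)^e\subseteq C(I^\sharp)$ would imply $I^e\subseteq C(I)$, so it fails. Since $I^\sharp\subseteq\sqrt{C(I^\sharp)}$ by Proposition~\ref{basic}(b), the ideal $C(I^\sharp)$ is not radical.
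\end{proof}

Question~4.1 asks whether the conductor of an ideal generated by $r>n$ generic forms of degree $d$ in $n$ variables is a power of the graded maximal ideal. This fails for $(n,d,r)=(2,6,5)$. The proof computes $A(I)$ by local cohomology, which is a standard method; see for instance \cite{BCS,KPU}.

\begin{Proposition}\label{sextics}
Let $K$ be infinite, and let $I\subset R=K[x_1,x_2]$ be generated by five general forms of degree $6$. Then $C(I)$ is generated by two coprime quadrics. In particular, it is not a power of $\mm=(x_1,x_2)$.
\end{Proposition}

\begin{proof}
Let $V=I_6$. The kernel of $R_1\otimes V\to R_7$ is isomorphic to $\{g\in R_5:R_1g\subseteq V\}$, and it has dimension $2$ when $R_1V=R_7$. We may assume that $R_1V=R_7$ and that this space is spanned by two coprime forms $g_1,g_2$. Indeed, these conditions are open, and they hold for the span of $x_1^6,\ x_1^5x_2,\ x_1^3x_2^3,\ x_1x_2^5,\ x_2^6$. Then $V$ has a basis
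\[
f_0,\quad f_1=x_2g_1,\quad f_2=-x_1g_1,\quad f_3=x_2g_2,\quad f_4=-x_1g_2.
\]
The Hilbert--Burch matrix of $I$ has four columns, whose degrees are positive and add up to $6$. Exactly two are linear, so the other two are quadratic. With $T=R[y_0,\dots,y_4]$ we get
\[
S(I)=T/(p_1,p_2,q_1,q_2),\qquad p_1=x_1y_1+x_2y_2,\quad p_2=x_1y_3+x_2y_4,
\]
where $q_1,q_2$ have bidegree $(2,1)$ in $(x,y)$.

Let $\qq\subset R$ be generated by the coefficients of $y_0$ in $q_1$ and $q_2$. Up to scalars, $f_1,\dots,f_4$ are the maximal minors involving the row of $y_0$, so they lie in $\qq$. As they generate an $\mm$-primary ideal, $\qq$ is generated by two coprime quadrics. Let $\theta\colon S(I)\to R/\qq$ be the $R$-algebra homomorphism with $y_0\mapsto1$ and $y_1,\dots,y_4\mapsto0$. The ring $R$ is finite over $K[f_1,\dots,f_4]$, so there is a form $h\in K[y_0,\dots,y_4]$, monic in $y_0$, with $h(f_0,\dots,f_4)=0$. Then $h\in A(I)$ and $\theta(h)=1$. Hence $C(I)\subseteq\qq$.

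For the converse, let $\mathbb K$ be the Koszul complex of $p_1,p_2,q_1,q_2$ over $T$. At a prime of $R$ other than $\mm$ the resolution of $I$ splits, so these four forms become part of a basis of the linear forms in $y$. It follows that $H_i(\mathbb K)$ is $\mm$-torsion for $i>0$. Also $A(I)=H^0_\mm(S(I))$, since $I$ is $\mm$-primary and $\Rees(I)$ is a domain. As $H^i_\mm(T)=0$ for $i\neq2$, the two spectral sequences of the \v Cech--Koszul double complex give a bigraded isomorphism
\[
A(I)\cong H_2\bigl(H^2_\mm(\mathbb K)\bigr).
\]
The module $H^2_\mm(T)$ is free over $K[y]$ on the monomials $x_1^{-a}x_2^{-b}$ with $a,b\geq1$. The basis elements of $\mathbb K_2$ have $x$-degree at most $4$, with equality only for $e_{q_1}\wedge e_{q_2}$. So $A(I)$ vanishes in $x$-degrees $\geq3$.

In $x$-degree $2$, the module $H^2_\mm(\mathbb K_1)$ is zero, and $H^2_\mm(\mathbb K_2)$ is free on the element $\delta=(x_1x_2)^{-1}e_{q_1}\wedge e_{q_2}$. The boundaries in this degree come from the products of $e_{p_i}\wedge e_{q_1}\wedge e_{q_2}$ with $x_1^{-2}x_2^{-1}$ and $x_1^{-1}x_2^{-2}$, so they are generated by $y_1\delta,\dots,y_4\delta$. Let $\Delta\in A(I)$ correspond to the class of $\delta$. Then every bihomogeneous element of $A(I)$ of $x$-degree $2$ has the form $\lambda y_0^i\Delta$ with $\lambda\in K$.

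Since $\theta(R_2h)=(R/\qq)_2\neq0$, we have $\theta(\Delta)\neq0$. So a bihomogeneous element of $A(I)$ of $x$-degree at least $2$ which is killed by $\theta$ must be zero. The module $\qq A(I)$ is spanned by such elements. Hence $\qq\subseteq C(I)$.
\end{proof}

We close with two problems which these results leave open.

\begin{Question}
For which triples $(n,d,r)$ is the conductor of $r$ general forms of degree $d$ in $n$ variables a power of $\mm$?
\end{Question}

\begin{Question}
By Corollary~\ref{disjoint}, for a new variable $z$ one has $C((I,z))=(C(I),z)$ if and only if $\nu(I)\leq1$. This holds for polymatroidal ideals and for ideals of relation type at most two, but not for all ideals of fiber type. Is there a combinatorial description of the squarefree monomial ideals with $\nu(I)\leq1$?
\end{Question}

\end{document}
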